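\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\du}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Phase Coexistence for the Four-State Potts Antiferromagnet on the Union Jack Lattice and Other Eulerian Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-state Potts antiferromagnet is a random $4$-coloring of a graph in which monochromatic edges are penalized. In 2011 Deng, Huang, Jacobsen, Salas and Sokal predicted that it has a phase transition at positive temperature on the barycentric subdivision of every periodic plane graph $G$. Their principal examples were the Union Jack lattice, with eight predicted phases, and the bisected hexagonal lattice, with four.

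We prove that these phases exist on both lattices. More generally, we prove the predicted phase transition whenever the nine-state Potts ferromagnet on $G$ does not have critical coupling exactly $\log 4$. The Union Jack lattice sits at this exceptional value and has its own proof. The other graphs at the exceptional value are not covered.

The order is produced by entropy, so short contours do not become rare as the temperature falls. Our Peierls arguments use estimates for long contours only, which we obtain by comparison with the random-cluster model of cluster weight nine.

\bigskip\noindent
2020 \textit{Mathematics subject classification:} 82B20, 82B26, 60K35
\end{abstract}

\section{Introduction}

For a finite graph $H$ and $\beta\in[0,\infty]$, the {\em four-state Potts antiferromagnet} at inverse temperature $\beta$ chooses a coloring $\sigma$ of the vertices of $H$, with colors from $[4]=\{1,2,3,4\}$, with probability proportional to
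$$
t^{\,|\{xy\in E(H)\,:\,\sigma_x=\sigma_y\}|},\qquad t=e^{-\beta}.
$$
We set $0^0=1$, so that $t=0$ gives a uniform proper $4$-coloring. On an infinite, locally finite graph the model is specified by its conditional distributions.

\begin{definition}
A probability measure on colorings is a {\em Gibbs measure} if for each finite vertex set $U$, almost surely, the conditional law of the colors on $U$ given all other colors is proportional to $t^{m}$, where $m$ is the number of monochromatic edges meeting $U$. For $t=0$ we also require the coloring to be almost surely proper.
\end{definition}

On a graph of bounded degree the Gibbs measure is unique for small $\beta$, by Dobrushin's condition (see \cite{Georgii}). To establish a phase transition at positive temperature one must therefore exhibit several Gibbs measures at some finite $\beta$.

By a {\em periodic plane graph} we mean a connected, locally finite, loopless graph $G$, drawn in the plane without accumulation points and invariant under two independent translations, in which every face is bounded by a cycle. Let $V$ be its set of vertices and $F$ its set of faces. We regard $F$ as the vertex set of the dual $G^*$. The {\em barycentric subdivision} $\widetilde G$ has a vertex for each vertex, edge and face of $G$, with adjacency given by incidence. It is an Eulerian triangulation in which one of the three sublattices consists of vertices of degree four. The square lattice gives the {\em Union Jack lattice}, and the triangular lattice gives the {\em bisected hexagonal lattice}.

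On the triangular lattice itself the model is expected to be critical at $t=0$ and disordered for $t>0$. Deng, Huang, Jacobsen, Salas and Sokal \cite{DHJSS} predicted that on every $\widetilde G$ it instead orders at low positive temperature, with one color favored on one of the sublattices $V$, $F$. On the Union Jack lattice either sublattice should be able to order, giving eight phases. Their computations put the transition at $t\approx0.0515$ there, and at $t\approx0.172$ on the bisected hexagonal lattice. Chen et al.\ \cite{Chen} also predicted these two transitions, and found the first by tensor renormalization.

Rigorous results on this kind of order concern other models. Koteck\'y, Salas and Sokal \cite{KSaS} treated three states on the diced lattice, and Koteck\'y, Sokal and Swart \cite{KSS} extended this to a class of quadrangulations. Huang et al.\ \cite{Huang} designed planar lattices that order with any given number of states, by replacing edges with many parallel paths. As far as we know, the prediction of \cite{DHJSS} has not been proved for either of its two principal examples.

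Write $p_c(G)$ for the critical point of the random-cluster model on $G$ with cluster weight $9$. The value $p_c(G)=3/4$ corresponds to critical coupling $\log 4$ for the nine-state ferromagnet.

\begin{theorem}\label{thm-main}
For all sufficiently large $\beta$, including $\beta=\infty$, the four-state Potts antiferromagnet has at least eight Gibbs measures on the Union Jack lattice and at least four on the bisected hexagonal lattice. More generally, for every periodic plane graph $G$ with $p_c(G)\ne3/4$, it has at least four Gibbs measures on $\widetilde G$ for all sufficiently large $\beta$.
\end{theorem}

The hypothesis $p_c(G)\neq 3/4$ is the one under which four phases are predicted in \cite{DHJSS}, where it is expected to hold for every non-self-dual $G$ apart from coincidences. We do not settle the case $p_c(G)=3/4$ for graphs other than the square lattice.

The prediction rests on an identity, stated in \cite{DHJSS}, between the number of proper $4$-colorings of $\widetilde G$ and the partition function of the nine-state ferromagnet on $G$ at coupling $\log4$. Much is now known about that ferromagnet \cite{DGHMT,DRT}. But the identity holds only at $t=0$, and we have no correlation inequality that compares $t>0$ with $t=0$. The classical Peierls argument also lacks its usual small parameter, since contours already occur with positive density at $t=0$.

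We deal with this in two ways. The first applies to the Union Jack lattice, where the ferromagnet is at a first-order transition. A finite-size criterion that is uniform in the boundary condition is unavailable here, because a boundary condition can force an interface through a box. We use a chessboard estimate on large blocks instead. Reflecting one long piece of contour produces many large clusters, and we control these by an induction that shifts the interior of a cluster by one lattice unit. Such shifts go back to Dobrushin \cite{Dob68}. Chessboard estimates were applied to the Potts ferromagnet with many states by Koteck\'y and Shlosman \cite{KSh}.

The second applies when $p_c(G)\ne3/4$, and needs no reflection symmetry. We compare the partition functions at $t$ and at $0$ by removing one site at a time, as in Dobrushin's treatment of polymer models \cite{Dob96}, and close the induction with a monotone coupling. This shows that long contours are rare. Short ones are excluded by conditioning on a fixed ordered region, a device used in \cite{KSS} and, for the hard-core model, by Blanca, Chen, Galvin, Randall and Tetali \cite{BCGRT}.

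Section \ref{sec-rep} sets up a graphical representation and states two precise results, Theorems \ref{thm-uj} and \ref{thm-off}, which imply Theorem \ref{thm-main}. They are proved in Sections \ref{sec-uj} and \ref{sec-off}. Section \ref{sec-remarks} contains some remarks.

\section{Diagonals and defects}\label{sec-rep}

Call the elements of $V\cup F$ {\em sites}. An edge $e=uu'$ of $G$, with incident faces $f,f'$, determines a quadrilateral {\em tile} with corners $u,f,u',f'$. The edges of $\widetilde G$ are the sides of the tiles, each shared by two tiles, and the four edges from the center of each tile to its corners.

Given a coloring $\sigma$ of the sites, let $m_e$ be the number of monochromatic sides of the tile $e$, and $n_e(b)$ the number of its corners of color $b$. Summing over the colors of the centers gives $\sigma$ the weight $\prod_eW_e$, where
$$
W_e=t^{m_e/2}\sum_{b\in[4]}t^{n_e(b)}.
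$$
Split this as $W_e=A_e^{\pr}+A_e^{\du}+A_e^{*}$, with
$$
A_e^{\pr}=\one\{m_e=0,\ \sigma_u=\sigma_{u'}\},\qquad
A_e^{\du}=\one\{m_e=0,\ \sigma_f=\sigma_{f'}\}.
$$
If $m_e=0$ then $A_e^{\pr}+A_e^{\du}$ is exactly the number of colors missing from the corners. If $m_e\geq1$ then it is zero and $W_e\le4\sqrt t$. In both cases
\begin{equation}\label{eq-defect}
0\le A_e^*\le4\sqrt t .
\end{equation}

Give each tile a state $\xi_e\in\{\pr,\du,*\}$, and give the pair $(\sigma,\xi)$ the weight $\prod_eA_e^{\xi_e}$. A Gibbs measure for these weights will be called a {\em joint Gibbs measure}. Forgetting $\xi$ and coloring the centers independently according to their conditional laws turns it into a Gibbs measure for the antiferromagnet. Distinct joint Gibbs measures remain distinct under this operation, because given $\sigma$ the states are independent with probabilities $A_e^{\xi_e}/W_e$.

In a tile of state $\pr$ we draw the {\em primal} diagonal $uu'$, and in a tile of state $\du$ the {\em dual} diagonal $ff'$. A tile of state $*$ is a {\em defect} and has no diagonal. The drawn diagonals partition the sites into {\em clusters}. Each cluster is monochromatic, and is either primal (contained in $V$) or dual (contained in $F$). A cluster {\em surrounds} the points in its bounded faces. Write $\xi^0$ for $\xi$ with every defect changed to $\du$. The dual clusters of $\xi^0$ are the {\em islands} of $\xi$, and $S_f$ is the island containing $f$. An island is {\em defective} if one of its diagonals comes from a defect.

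For finite $\Lambda\subset F$, let $E(\Lambda)$ be the set of tiles with two corners in $\Lambda$. Let $\Omega_\Lambda$ be the set of $\xi$ that equal $\pr$ off $E(\Lambda)$, and let $\Omega^0_\Lambda$ consist of its defect-free members. When working in $\Omega_\Lambda$ we ignore the sites of $F\setminus\Lambda$: they are not counted as clusters, and they carry a dummy fifth color, so that they impose no constraint. Let $\eps=32\sqrt t$, fix $a\in[4]$, and put
$$
w_\Lambda(\xi)=\sum_\sigma\prod_eA_e^{\xi_e},
$$
where $\sigma:V\cup\Lambda\to[4]$ equals $a$ at all but finitely many sites. Let $\nu_\Lambda$ be the probability measure on pairs $(\sigma,\xi)$, $\xi\in\Omega_\Lambda$, with these weights.

We recall some standard planar duality for $\omega\in\Omega^0_\Lambda$. There is one infinite cluster, and it is primal. Joining two clusters when a side of a tile connects them gives a tree, which we root at the infinite cluster. The neighbors of an island correspond to its faces, and its parent lies in the unbounded face. Let $k(\omega)$ be the number of finite clusters.

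\begin{lemma}\label{lem-weights}
Let $\xi\in\Omega_\Lambda$ have $j$ defects.
\begin{enumerate}
\item[(i)] $w_\Lambda(\xi)\le\eps^j3^{k(\xi^0)}$, with equality when $j=0$.
\item[(ii)] $w_\Lambda(\xi)=\prod_Sw_S(\xi_S)$, where $S$ runs over the islands and $\xi_S\in\Omega_S$ agrees with $\xi$ on $E(S)$.
\item[(iii)] If $w_\Lambda(\xi)>0$ and $x\in V$ is surrounded by exactly $n$ islands, none defective, then $\nu_\Lambda(\sigma_x=a\mid\xi)=\frac14+\frac34\,9^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $j=0$ we are counting proper colorings of the tree with the color of the root fixed, and there are $3^{k(\xi)}$ of them. In general, consider the graph on $V\cup\Lambda$ formed by the sides and drawn diagonals of the non-defect tiles. For $\xi^0$ it is connected. Turning one tile into a defect adds at most three components to this graph, and at most one cluster. Color the clusters along a spanning forest. There are four choices for the first cluster in each component not containing the root, and at most three for every other finite cluster. So at most $(4/3)^{3j}3^{k(\xi^0)+j}\le 8^j3^{k(\xi^0)}$ colorings have nonzero weight. Now apply (\ref{eq-defect}).

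(ii) Restrict the sum to colorings that are constant on primal clusters. The weight of a tile in state $\pr$ is then $\one\{\sigma_f\ne\sigma_u\}\one\{\sigma_{f'}\ne\sigma_u\}$, and every other tile has both of its $F$-corners in one island. Hence the summand is a product over islands $S$ of a function $g_S$ of the colors on $S$ and on its neighbors in the tree. Since these neighbors correspond to the faces of $S$, the function $g_S$ is the same for $\xi$ as for $\xi_S$. Summing it over the colors of $S$ and of its children gives $w_S(\xi_S)$, whatever the color of the parent, by color symmetry. Sum from the leaves towards the root.

(iii) The same summation shows that the colors along the path from the root to the cluster of $x$ form a Markov chain. It takes $2n$ steps, each to a uniformly chosen different color. The nontrivial eigenvalue of one step is $-1/3$.
\end{proof}

Define a probability measure on $\Omega^0_\Lambda$ by
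\begin{equation}\label{eq-phi}
\phi_\Lambda(\omega)\propto3^{k(\omega)}.
\end{equation}
Call an edge of $G^*$ {\em open} if it is drawn. If $\omega$ has $o$ open edges and $i$ islands, then Euler's formula gives $o-|\Lambda|+i$ finite primal clusters, so $\phi_\Lambda(\omega)\propto3^{o}9^{i}$. Thus $\phi_\Lambda$ is the free random-cluster measure on the induced graph $G^*[\Lambda]$, with $q=9$ and $p=3/4$. We use the standard monotonicity, Markov and duality properties of these measures \cite{Grimmett}, together with the following results.

\begin{theorem}\label{thm-inputs}
Consider the random-cluster model with $q=9$.
\begin{enumerate}
\item[(i)] {\rm(Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion \cite[Theorem 1.2]{DGHMT}.)} On the square lattice at $p=3/4$, the radius of the cluster of a vertex has an exponential tail under the free infinite-volume measure, and the wired infinite-volume measure has an infinite cluster.
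\item[(ii)] {\rm(Duminil-Copin, Raoufi and Tassion \cite[Theorems 1.2--1.4]{DRT}.)} Let $G$ be a periodic plane graph and $y(G)=p_c(G)/(1-p_c(G))$. Then $y(G)y(G^*)=9$, and for the triangular lattice $y^3+3y^2=9$. If $p<p_c(G)$, then under the wired measure on a ball of radius $n$ in $G$, the probability that the center is joined to the boundary decays exponentially in $n$.
\end{enumerate}
\end{theorem}

The last assertion is the quasi-transitive form of \cite[Theorem 1.2]{DRT}, recorded there after its statement. We can now state our results precisely.

\begin{theorem}\label{thm-uj}
Let $G$ be the square lattice. There are $t_0,c>0$ such that for each $t\in[0,t_0]$ the antiferromagnet on $\widetilde G$ has eight distinct Gibbs measures $\mu^{X,a}$, with $X\in\{V,F\}$ and $a\in[4]$. The measure $\mu^{X,a}$ is invariant under permutations of the colors other than $a$, and
\begin{equation}\label{eq-order}
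\mu^{X,a}(\sigma_x=a)\ge\tfrac14+c\qquad\mbox{for all }x\in X.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-off}
Let $G$ be a periodic plane graph with $p_c(G)\neq 3/4$. Put $X=V$ if $p_c(G)<3/4$ and $X=F$ otherwise. There are $t_0,c>0$ such that for each $t\in[0,t_0]$ and $a\in[4]$ the antiferromagnet on $\widetilde G$ has a Gibbs measure $\mu^{X,a}$ that is invariant under permutations of the colors other than $a$ and satisfies (\ref{eq-order}).
\end{theorem}

The four measures in Theorem \ref{thm-off} are distinct, since they have different most likely colors on $X$. The triangular lattice has $y<3$, that is, $p_c<3/4$. So Theorem \ref{thm-main} follows.

\section{Proof of coexistence on the Union Jack lattice (Theorem \ref{thm-uj})}\label{sec-uj}

Choose coordinates in which the sites form $\Z^2$, with $V$ the even and $F$ the odd sites. The tiles are the unit squares. Distances and diameters in this section are in the $\ell^\infty$ norm. Symmetries of $\Z^2$ act on $\xi$ by moving the drawn diagonals, and they preserve the weights. In particular, a unit translation exchanges primal and dual.

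By Theorem \ref{thm-inputs}(i), monotonicity and duality, there are $\alpha,\theta,C>0$ such that for all finite $\Lambda\subset F$, $f\in\Lambda$, $x\in V$ and $r\geq 1$,
\begin{equation}\label{eq-square}
\phi_\Lambda(\diam S_f\ge r)\le Ce^{-2\alpha r},\qquad
\phi_\Lambda(\mbox{no island surrounds }x)\ge\theta .
\end{equation}

Section \ref{sub-blocks} defines good blocks and states the two facts we need about them. Section \ref{sub-peierls} deduces the theorem. The two facts are proved in Section \ref{sub-proofs}, using an estimate on large clusters that is proved in Section \ref{sub-large}.

\subsection{Blocks and their properties}\label{sub-blocks}

In each non-defect tile, draw the two segments that are parallel to its diagonal and join midpoints of its sides. In a defect-free lattice rectangle these segments form disjoint simple curves, which we call the {\em contours} of the rectangle. Each contour is either closed or an arc with both ends on the boundary. No contour meets a drawn diagonal.

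A contour crosses a sequence of unit edges. Consecutive even endpoints of these edges are equal or joined by a drawn diagonal, and the same holds for the odd endpoints. So every contour is {\em flanked} by a primal path on one side and a dual path on the other.

Let $L\ge2$ be even. For $z\in\Z^2$ define the {\em block} $B_z=Lz+[-2L,2L]^2$. Say that $z$ is {\em good} if $B_z$ has no defects and all of its contours have diameter less than $L$, and {\em bad} otherwise. A {\em local cluster} of $B_z$ is a component of the graph formed by the sites and drawn diagonals in $B_z$.

\begin{lemma}\label{lem-geometry}
If $z$ is good then $B_z$ has exactly one local cluster of diameter at least $L$, its {\em main cluster}. The main cluster contains a cycle surrounding $Lz$. If $z$ and $z'$ are good and adjacent in $\Z^2$, then their main clusters intersect.
\end{lemma}

\begin{lemma}\label{lem-bad}
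For each $\kappa\in(0,1)$ there are $L$ and $t_0>0$ with the following property. For every $t\in[0,t_0]$ there is a joint Gibbs measure $\mu$, invariant under translations of $\Z^2$ and permutations of the colors, such that
$$
\mu(\mbox{every }z\in I\mbox{ is bad})\le\kappa^{|I|}\qquad\mbox{for all finite }I\subset\Z^2 .
$$
\end{lemma}

\subsection{The Peierls argument}\label{sub-peierls}

Choose $\kappa<1/8$ so small that
$$
\rho:=\kappa+\sum_{n\ge4}n(8\kappa)^n\le\theta/32,
$$
and take $L$, $t\le t_0$ and $\mu$ from Lemma \ref{lem-bad}. Paths and circuits of good indices will use nearest-neighbor steps, while those of bad indices may also use diagonal steps.

Let $\mathcal G$ be the event that $0$ lies on an infinite good path. If $\mathcal G$ fails, then $0$ is bad or is surrounded by a bad circuit. There are at most $n8^n$ possible circuits of length $n$, so $\mu(\mathcal G)\ge1-\rho$. By the Borel--Cantelli lemma only finitely many bad circuits surround $0$, so almost surely some infinite good path exists. Since $8\kappa<1$ there is almost surely no infinite bad path, so every finite set is surrounded by a good circuit.

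We claim that almost surely there is exactly one infinite cluster. By Lemma \ref{lem-geometry}, the main clusters along an infinite good path lie in an infinite cluster. Given two infinite clusters, take a good circuit which, after dilation by $L$, surrounds a site of each. Each of the two clusters crosses the dilated circuit, so it has a site within distance $L$ of $Lz$ for some $z$ on the circuit. From there it runs to the boundary of $B_z$, so it contains the main cluster of $B_z$. The main clusters along the circuit are all connected, which proves the claim.

Let $\mathcal T^{X,a}$ be the event that there is an infinite path of drawn diagonals whose sites lie in $X$ and have color $a$. Almost surely exactly one of these eight events occurs, and by symmetry each has probability $1/8$. They are tail events, so the measures
$$
\mu^{X,a}=\mu(\,\cdot\mid\mathcal T^{X,a})
$$
are eight distinct joint Gibbs measures (see \cite[Chapter 7]{Georgii}). Each is invariant under parity-preserving translations and under permutations of the colors other than $a$. By symmetry it remains only to check (\ref{eq-order}) for $X=V$ and $x=0$.

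Let $\Gamma$ be the outermost cycle of drawn primal diagonals in $B_0$ that has color $a$ and surrounds $0$, if there is one. For a cycle $\gamma$, let $\Lambda_\gamma$ be the set of odd sites inside it. Let $\mathcal C$ be the event that $\Gamma$ exists and $E(\Lambda_\Gamma)$ has no defects. On $\mathcal G$ the main cluster of $B_0$ is part of the infinite cluster, so Lemma \ref{lem-geometry} gives
$$
\mu^{V,a}(\mathcal C)\ge\mu^{V,a}(\mathcal G)\ge1-8\rho .
$$

The event $\{\Gamma=\gamma\}$ does not depend on the colors strictly inside $\gamma$ or on the states in $E(\Lambda_\gamma)$. Given this event and all other variables, these inner variables have the law that $\nu_{\Lambda_\gamma}$ gives them. If we also condition on the absence of defects, the states have law $\phi_{\Lambda_\gamma}$, by Lemma \ref{lem-weights}(i). Lemma \ref{lem-weights}(iii) and (\ref{eq-square}) now give
$$
\mu^{V,a}(\sigma_0=a)\ge(1-8\rho)\left(\tfrac14+\tfrac34\theta\right)\ge\tfrac14+\tfrac12\theta .
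$$
This proves Theorem \ref{thm-uj}. \qed

\subsection{Proofs of the block lemmas}\label{sub-proofs}

\begin{proof}[Proof of Lemma \ref{lem-geometry}]
The contours cut $B_z$ into regions, each containing exactly one local cluster. So any two local clusters lie on different sides of some contour. A contour of diameter less than $L$ cannot join opposite sides of the block. Hence one of the two parts into which it cuts the block lies within its bounding rectangle. It follows that at most one local cluster has diameter at least $L$.

By planar duality, a defect-free lattice rectangle that has no horizontal crossing of a given parity has a vertical crossing of the other parity, and likewise with the directions exchanged. Applied to $B_z$, this shows that the main cluster exists. Now take any lattice rectangle in $B_z$ with both sides at least $L$. Every crossing of it belongs to the main cluster, so it has no crossing of the other parity. Therefore the main cluster crosses it in both directions.

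The long crossings of the four $4L\times L$ rectangles along the sides of $B_z$ contain a cycle surrounding $Lz$. A crossing of $B_z\cap B_{z'}$ belongs to both main clusters.
\end{proof}

For Lemma \ref{lem-bad} we need an estimate that treats all large clusters at once, however they are nested. For $\omega\in\Omega_\Lambda^0$ and $r\geq1$, let $D_r(\omega)$ be the sum of the diameters of the finite clusters, primal or dual, that have diameter at least $r$. Say that $\Lambda$ is {\em hole-free} if it contains every odd site enclosed by a cycle of $G^*[\Lambda]$.

\begin{lemma}\label{lem-large}
There is a constant $C'$ such that for every finite hole-free $\Lambda\subset F$ and every $r\ge1$,
$$
\phi_\Lambda\big[e^{\alpha D_r}\big]\le(1+C'e^{-\alpha r})^{|\Lambda|}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-bad}]
Put $\ell=4L$ and $N=M\ell$, where $M$ is a multiple of $4$. Let $\PP_N$ be the measure with weights $\prod_eA_e^{\xi_e}$ on the torus $(\Z/N\Z)^2$. Let $\mu$ be a subsequential limit as $M\to\infty$. It is a joint Gibbs measure with the required invariances.

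\medskip\noindent{\em Comparison with the plane.}
Let $\Lambda=F\cap[0,N]^2$. This set is hole-free, and $E(\Lambda)$ consists of the unit squares in $[0,N]^2$. So we may identify state configurations on the torus with elements of $\Omega_\Lambda$. For $\omega\in\Omega_\Lambda^0$, let $k^\circ(\omega)$ count the clusters that avoid the boundary of the square. These clusters are the same on the torus as in the plane. In either setting there are at most $4N$ others.

The count in Lemma \ref{lem-weights}(i), with four choices for the color of a root cluster, shows that a configuration $\xi$ with $j$ defects has total weight at most $\frac43\eps^j3^{k(\xi^0)+4N}$ on the torus.

On the other hand, a defect-free $\omega$ has total weight at least $3^{k^\circ(\omega)}\ge3^{k(\omega)-4N}$. To see this, color the clusters meeting the boundary $1$ or $2$ according to parity. The children of any other cluster also avoid the boundary. So the other clusters can be colored from the root outwards, with three choices each.

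Summing the lower bound over $\omega$ and using (\ref{eq-phi}), we obtain
\begin{equation}\label{eq-torus}
\PP_N(\xi)\le3^{9N}\eps^j\,\phi_\Lambda(\xi^0).
\end{equation}

\medskip\noindent{\em The chessboard estimate.}
Two opposite horizontal or vertical lines of sites cut the torus into two halves. Given the colors on these lines, the halves are independent and their laws are mirror images. So $\PP_N$ is reflection positive.

Tile the torus by $M^2$ squares of side $\ell$. An event $\mathcal E$ in the square $[0,\ell]^2$ has a copy in each of them, obtained by successive reflections in their sides. Let $\overline{\mathcal E}$ be the event that all $M^2$ copies occur, and put $\|\mathcal E\|=\PP_N(\overline{\mathcal E})^{1/M^2}$. The chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS} (see also \cite[Section 5]{Biskup}) states that copies of $\mathcal E_1,\dots,\mathcal E_n$ in $n$ distinct squares all occur with probability at most $\prod_i\|\mathcal E_i\|$.

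The event that $[0,\ell]^2$ is bad is the union of the following events:
\begin{itemize}
\item $\mathcal D$: there is a defect;
\item $\mathcal S_\circ$: there is no defect, and some closed contour has diameter at least $L$;
\item $\mathcal S_{y,y'}$: there is no defect, and the points $y,y'$ are the ends of a contour of diameter at least $L$. Here $y,y'$ range over midpoints of the $4\ell$ boundary edges.
\end{itemize}
Since $\xi$ is determined by $\xi^0$ and its set of defects, (\ref{eq-torus}) gives
\begin{equation}\label{eq-normD}
\|\mathcal D\|\le3^{9N/M^2}\big((1+\eps)^{\ell^2}-1\big).
\end{equation}

\medskip\noindent{\em Reflecting a long contour.}
Let $\mathcal S$ be $\mathcal S_\circ$ or one of the $\mathcal S_{y,y'}$. A configuration in $\overline{\mathcal S}$ has no defects. We claim that, viewed in the plane, it satisfies
\begin{equation}\label{eq-many}
D_{L/2}\ge LM^2/32 .
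\end{equation}

{\bf Case i}, $\mathcal S=\mathcal S_\circ$, or $y$ and $y'$ lie on the same side or on adjacent sides. The reflected ends match, so the contours close up within groups of one, two or four squares, respectively. Discard the groups that are cut by the boundary of $[0,N]^2$. This leaves at least $(M/2-1)^2\ge M^2/16$ distinct closed contours of diameter at least $L$.

Each of them is flanked on the inside by a finite cluster of diameter at least $L-1\ge L/2$. These clusters are distinct. Indeed, two closed contours enclosing the same cluster are nested, and the inner one separates that cluster from the outer one. This gives (\ref{eq-many}).

{\bf Case ii}, $y$ and $y'$ lie on opposite sides, say left and right. In each row of squares the arcs join into a contour crossing $[0,N]^2$. So each row contains both a primal and a dual horizontal crossing. Islands stay inside $[0,N]^2$ and cannot cross primal paths. Hence the primal crossings in rows $2,6,10,\dots$ separate the dual crossings in rows $0,4,8,\dots$. We obtain $M/4$ distinct islands of diameter $N$, and so $D_{L/2}\ge LM^2$.

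\medskip
By (\ref{eq-torus}), (\ref{eq-many}), Markov's inequality and Lemma \ref{lem-large}, with $|\Lambda|\le M^2\ell^2$,
\begin{equation}\label{eq-normS}
\|\mathcal S\|\le3^{9N/M^2}e^{-\alpha L/32}(1+C'e^{-\alpha L/2})^{\ell^2}.
\end{equation}
There are at most $(4\ell)^2$ events $\mathcal S$, and $N/M^2\to0$ as $M\to\infty$. Put
$$
\zeta=(1+\eps)^{\ell^2}-1+(4\ell)^2e^{-\alpha L/32}(1+C'e^{-\alpha L/2})^{\ell^2}.
$$
Choosing first $L$ large and then $t_0$ small makes $\zeta\le\kappa^{16}$.

Any finite $I\subset\Z^2$ has at least $|I|/16$ elements in one class modulo $4\Z^2$. The corresponding blocks are distinct squares of a translate of our tiling. A union bound, the chessboard estimate, (\ref{eq-normD}) and (\ref{eq-normS}) show that they are all bad with $\mu$-probability at most $\zeta^{|I|/16}\le\kappa^{|I|}$.
\end{proof}

\subsection{Large clusters and the shift}\label{sub-large}

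\begin{proof}[Proof of Lemma \ref{lem-large}]
Write $d_f=\diam S_f\cdot\one\{\diam S_f\ge r\}$. By (\ref{eq-square}) there is a $C'$ such that
\begin{equation}\label{eq-one}
\phi_\Lambda[e^{\alpha d_f}]\le1+C'e^{-\alpha r}
\end{equation}
for all $\Lambda$, $f$ and $r$. We use induction on $|\Lambda|$, the empty set being trivial.

Let $f$ be a site of $\Lambda$ with largest first coordinate. View its island as a plane graph, and let $K\subset\mathbb R^2$ be the complement of the unbounded face. Then $K$ is a connected union of vertices, edges and closed faces of $G^*$. Its boundary $\partial K$ is connected and contains $f$. Since $\Lambda$ is hole-free, $K\cap F\subseteq\Lambda$. Let $U=K\cap V$, the set of centers of the faces in $K$.

The set $K$ takes a given possible value precisely when the edges in $\partial K$ are open, and the edges that meet $K$ without being contained in it are closed. This leaves unconstrained the tiles in $E(\Lambda\setminus K)$ and the tiles with two corners in $U$. Let $\omega_{\rm out}\in\Omega^0_{\Lambda\setminus K}$ agree with $\omega$ on the first set. Translate the configuration on the second set by $(-1,0)$. This exchanges primal and dual, and gives $\omega_{\rm in}\in\Omega^0_{U'}$, where $U'=U-(1,0)\subset F$.

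No cycle of $G^*[\Lambda\setminus K]$ encloses $f$, by the choice of $f$. Such a cycle is disjoint from the connected set $K$, so it encloses no point of $K$. This has two consequences: $\Lambda\setminus K$ is hole-free, and the finite clusters of $\omega_{\rm out}$ are exactly the finite clusters of $\omega$ outside $K$.

The finite clusters of $\omega_{\rm in}$ are the translates of the clusters of $\omega$ in $K$ other than $S_f$. A cycle of $G[U]$ lies in $K$, whose complement is connected and unbounded, so it encloses only points of $K$. Hence $U'$ is hole-free as well. We have
$$
k(\omega)=1+k(\omega_{\rm in})+k(\omega_{\rm out}),\qquad
D_r(\omega)=d_f+D_r(\omega_{\rm in})+D_r(\omega_{\rm out}).
$$
By the first identity and (\ref{eq-phi}), given $K$ the configurations $\omega_{\rm in}$ and $\omega_{\rm out}$ are independent, with laws $\phi_{U'}$ and $\phi_{\Lambda\setminus K}$. Note also that $K$ determines $d_f$.

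For $u\in U$ both $u-(1,0)$ and $u+(1,0)$ lie in $K\cap F\subseteq\Lambda$. So $U'\subseteq K\cap \Lambda$, and $f\notin U'$ by the choice of $f$. Therefore
$$
|U'|+|\Lambda\setminus K|\le|\Lambda|-1 .
$$
The induction hypothesis now gives
$$
\phi_\Lambda\big[e^{\alpha D_r}\mid K\big]\le e^{\alpha d_f}(1+C'e^{-\alpha r})^{|\Lambda|-1},
$$
and (\ref{eq-one}) completes the proof.
\end{proof}

\section{Off-critical lattices (Theorem \ref{thm-off})}\label{sec-off}

The graphs $G$ and $G^*$ have the same barycentric subdivision. By Theorem \ref{thm-inputs}(ii) we may therefore assume that $p_c(G)<3/4<p_c(G^*)$. Constants in this section depend only on $G$, and $\Delta$ is the maximum degree of $G^*$. We first show that large islands are rare under $\nu_\Lambda$, and then remove the small ones by conditioning.

\subsection{The size of an island}

We begin with a standard coarse-graining step.

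\begin{lemma}\label{lem-volume}
There are $\eta,C_1>0$ such that $\phi_\Lambda[e^{4\eta|S_f|}]\le C_1$ for all finite $\Lambda\subset F$ and $f\in\Lambda$.
\end{lemma}

\begin{proof}
Use graph distance in $G^*$. By periodicity, balls of radius $n$ have $\Theta(n^2)$ sites. Let $b$ be the largest size of such a ball. Let $P$ be a maximal set of sites at mutual distance greater than $n$, and join two points of $P$ if their distance is at most $5n$. The degrees of this auxiliary graph are bounded by some $d$ independent of $n$.

Call $y\in P$ {\em active} if some site $g$ within distance $n$ of $y$ is joined by open edges to the boundary of the ball of radius $n$ about $g$. This depends only on the ball of radius $2n$ about $y$. Given all edges outside that ball, it has probability at most some $\pi_n$ with $\pi_n\to0$, by Theorem \ref{thm-inputs}(ii), comparison with wired boundary conditions and a union bound over $g$.

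Suppose $|S_f|\ge mb$ with $m\ge2$. Then $S_f$ is contained in no ball of radius $n$, so all points of $P$ within distance $n$ of $S_f$ are active. They form a connected set of at least $m$ points, containing a fixed point of $P$ near $f$. There are at most $d^{2m}$ connected $m$-sets containing that point. Each has at least $m/(d+1)$ pairwise nonadjacent points, whose balls of radius $2n$ are disjoint. Hence
$$
\phi_\Lambda(|S_f|\ge mb)\le\big(d^2\pi_n^{1/(d+1)}\big)^m ,
$$
and it suffices to fix $n$ large.
\end{proof}

Put $\delta=\Delta\eps$. For $\omega\in\Omega_\Lambda^0$ and an island $S$ of $\omega$, define
$$
\psi(S,\omega)=\frac1{w_S(\omega_S)}\sum_{\xi\in\Omega_S:\ \xi^0=\omega_S}w_S(\xi).
$$
This depends only on the states in $E(S)$. There are at most $\Delta|S|$ possible positions for a defect, so Lemma \ref{lem-weights}(i) gives
\begin{equation}\label{eq-psi}
1\le\psi(S,\omega)\le e^{\delta|S|}.
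\end{equation}
Let $\Psi(\omega)=\prod_S\psi(S,\omega)$ and $R(\Lambda)=\phi_\Lambda[\Psi]$. By Lemma \ref{lem-weights}(ii),
\begin{equation}\label{eq-density}
\nu_\Lambda(\xi^0=\omega)=\frac{\phi_\Lambda(\omega)\Psi(\omega)}{R(\Lambda)}.
\end{equation}
Moreover, given $\xi^0=\omega$, an island $S$ is defective with probability $1-1/\psi(S,\omega)\le\delta|S|$.

\begin{lemma}\label{lem-ratio}
For all sufficiently small $t$, all finite $\Lambda\subset F$ and all $f\in\Lambda$,
$$
e^{-\eta}\le R(\Lambda)/R(\Lambda\setminus\{f\})\le e^{\eta}.
$$
\end{lemma}

\begin{proof}
Take $t$ so small that $\delta\le\eta$ and $\delta C_1/\eta\le1-e^{-\eta}$. Write $\Lambda'=\Lambda\setminus\{f\}$, and use induction on $|\Lambda|$.

The measure $\phi_{\Lambda'}$ is $\phi_\Lambda$ conditioned on all edges at $f$ being closed. Couple $\omega\sim\phi_\Lambda$ and $\omega'\sim\phi_{\Lambda'}$ as follows. Reveal edges one at a time, always choosing an edge that meets the part of $S_f(\omega)$ found so far, and use the same uniform random variable for both configurations. By monotonicity, each revealed edge that is open in $\omega'$ is open in $\omega$. When no edge remains to be chosen we have found $S=S_f(\omega)$, and all edges leaving $S$ are closed in both configurations. Both then have conditional law $\phi_{\Lambda\setminus S}$ on the remaining edges.

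In either configuration the islands inside $S$ contribute a factor between $1$ and $e^{\delta|S|}$ to $\Psi$, by (\ref{eq-psi}). The contribution of the other islands has conditional mean $R(\Lambda\setminus S)$. So both $R(\Lambda)$ and $R(\Lambda')$ lie between
$$
\EE\big[R(\Lambda\setminus S)\big]\qquad\mbox{and}\qquad\EE\big[e^{\delta|S|}R(\Lambda\setminus S)\big].
$$
The induction hypothesis, applied to subsets of $\Lambda'$, gives $R(\Lambda\setminus S)\le e^{\eta|S|}R(\Lambda')$. Using Lemma \ref{lem-volume}, we conclude that
$$
\left|\frac{R(\Lambda)}{R(\Lambda')}-1\right|
\le\EE\big[(e^{\delta|S|}-1)e^{\eta|S|}\big]
\le\delta\,\EE\big[|S|e^{2\eta|S|}\big]
\le\frac{\delta C_1}{\eta}\le1-e^{-\eta},
$$
which gives both bounds.
\end{proof}

From now on $t$ is as small as this proof requires. By (\ref{eq-psi}), (\ref{eq-density}) and Lemma \ref{lem-ratio},
$$
\nu_\Lambda(S_f=S)\le\phi_\Lambda(S_f=S)\,e^{\delta|S|}\frac{R(\Lambda\setminus S)}{R(\Lambda)}\le\phi_\Lambda(S_f=S)\,e^{2\eta|S|}.
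$$
With Lemma \ref{lem-volume} this gives
\begin{equation}\label{eq-tail}
\nu_\Lambda(|S_f|=s)\le C_1e^{-2\eta s}.
\end{equation}

\subsection{Removing the small islands}

Fix $x\in V$. An island with $s$ sites that surrounds $x$ lies within Euclidean distance $C_2s$ of $x$. By (\ref{eq-tail}), the expected number of such islands under any $\nu_\Lambda$ is at most $C_3s^2e^{-2\eta s}$. Choose $m$, independently of $t$, so that
\begin{equation}\label{eq-m}
\sum_{s>m}C_3s^2e^{-2\eta s}\le\tfrac12 .
\end{equation}

Let $B$ be the set of sites of $\Lambda$ within distance $C_2m$ of $x$. Its size is bounded by a constant. Let $\mathcal H$ be the event that every tile with a corner in $B$ has state $\pr$. Under $\phi_\Lambda$ each edge is closed with conditional probability at least $1-p=1/4$. So by (\ref{eq-density}) and Lemma \ref{lem-ratio},
$$
\nu_\Lambda(\mathcal H)=\phi_\Lambda(\mathcal H)\frac{R(\Lambda\setminus B)}{R(\Lambda)}\ge(4^{-\Delta}e^{-\eta})^{|B|}.
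$$
Given $\mathcal H$, the states have the same law as under $\nu_{\Lambda\setminus B}$, and an island surrounding $x$ must have more than $m$ sites. By (\ref{eq-m}), with conditional probability at least $1/2$ there is no such island. Hence there is a $\theta'>0$, independent of $t$, $\Lambda$ and $x$, with
$$
\nu_\Lambda(\mbox{no island surrounds }x)\ge\theta'.
$$

The probability that a defective island surrounds $x$ is at most $\delta\sum_sC_3s^3e^{-2\eta s}$. This is at most $\theta'$ once $t_0$ is small enough. Lemma \ref{lem-weights}(iii) then gives
$$
\nu_\Lambda(\sigma_x=a)\ge\tfrac14(1-\theta')+\tfrac34\theta'=\tfrac14+\tfrac12\theta'.
$$

Finally, let $\Lambda$ increase to $F$ along a subsequence on which $\nu_\Lambda$ converges. Any fixed finite set of variables has the joint Gibbs conditional law under $\nu_\Lambda$ once $\Lambda$ is large, so the limit is a joint Gibbs measure. It inherits the last inequality and the symmetry among the colors other than $a$. This proves Theorem \ref{thm-off}. \qed

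\section{Concluding remarks}\label{sec-remarks}

\begin{itemize}

\item The prediction of \cite{DHJSS} remains open when $p_c(G)=3/4$ and $G$ is not the square lattice, for instance for other self-dual graphs. Section \ref{sec-uj} uses the reflection symmetries of the square lattice, the translation that exchanges it with its dual, and the discontinuity of its nine-state transition. We do not know how to prove the last of these for a general periodic plane graph.

\item We have not estimated $t_0$. Nor do we show that there are no further phases, or address the universality classes predicted in \cite{DHJSS}.

\item The proofs use only that $A_e^*$ is nonnegative, uniformly small and invariant under color permutations. Section \ref{sec-uj} also uses that it respects the symmetries of $\Z^2$. So both theorems remain true if the edges at the degree-four vertices and the other edges have two different antiferromagnetic couplings, provided both are large.

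\end{itemize}

\begin{thebibliography}{99}

\bibitem{Biskup} M. Biskup, Reflection positivity and phase transitions in lattice spin models, in {\em Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, Springer, 2009. arXiv:math-ph/0610025.

\bibitem{BCGRT} A. Blanca, Y. Chen, D. Galvin, D. Randall and P. Tetali, Phase coexistence for the hard-core model on $\Z^2$, {\em Combin. Probab. Comput.} 28 (2019).

\bibitem{Chen} Q. N. Chen, M. P. Qin, J. Chen, Z. C. Wei, H. H. Zhao, B. Normand and T. Xiang, Partial order and finite-temperature phase transitions in Potts models on irregular lattices, {\em Phys. Rev. Lett.} 107 (2011). arXiv:1105.5030.

\bibitem{DHJSS} Y. Deng, Y. Huang, J. L. Jacobsen, J. Salas and A. D. Sokal, Finite-temperature phase transition in a class of four-state Potts antiferromagnets, {\em Phys. Rev. Lett.} 107 (2011). arXiv:1108.1743.

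\bibitem{Dob68} R. L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions, {\em Funct. Anal. Appl.} 2 (1968).

\bibitem{Dob96} R. L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, {\em Amer. Math. Soc. Transl. Ser. 2} 177 (1996).

\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021). arXiv:1611.09877.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, {\em Ann. of Math.} 189 (2019). arXiv:1705.03104.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I. General theory and long range lattice models, {\em Comm. Math. Phys.} 62 (1978).

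\bibitem{Georgii} H.-O. Georgii, {\em Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

\bibitem{Grimmett} G. Grimmett, {\em The Random-Cluster Model}, Springer, 2006.

\bibitem{Huang} Y. Huang, K. Chen, Y. Deng, J. L. Jacobsen, R. Koteck\'y, J. Salas, A. D. Sokal and J. M. Swart, Two-dimensional Potts antiferromagnets with a phase transition at arbitrarily large $q$, {\em Phys. Rev. E} 87 (2013). arXiv:1210.6248.

\bibitem{KSaS} R. Koteck\'y, J. Salas and A. D. Sokal, Phase transition in the three-state Potts antiferromagnet on the diced lattice, {\em Phys. Rev. Lett.} 101 (2008). arXiv:0802.2270.

\bibitem{KSh} R. Koteck\'y and S. B. Shlosman, First-order phase transitions in large entropy lattice models, {\em Comm. Math. Phys.} 83 (1982).

\bibitem{KSS} R. Koteck\'y, A. D. Sokal and J. M. Swart, Entropy-driven phase transition in low-temperature antiferromagnetic Potts models, {\em Comm. Math. Phys.} 330 (2014). arXiv:1205.4472.

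\end{thebibliography}

\end{document}
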